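\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NN}{\mathcal N}

\title{Sharp bounds for distinct gaps and nearest neighbours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a finite set $A\subset(\R/\Z)^d$ determines at most $\sqrt{2\kappa_d}\,|A+B|/\sqrt{|B|}$ nearest neighbour vectors, where $B$ is arbitrary and $\kappa_d$ is the strict kissing number. This is within a factor $2$ of best possible in every dimension. We also show that the largest number of distinct gaps in a subset of $\{\alpha,\dots,N\alpha\}$ modulo $1$, over all irrational $\alpha$, is asymptotic to $\frac12\sqrt{18+\sqrt2}\,\sqrt N$.
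\end{abstract}

\maketitle

\section{Introduction}

For an irrational number $\alpha$ put $S_\alpha(N)=\{\alpha,2\alpha,\dots,N\alpha\}\subset\R/\Z$. A finite set $A\subset\R/\Z$ cuts the circle into arcs, its \emph{gaps}, and we write $D(A)$ for the set of their lengths. The Three Gaps theorem says that $|D(S_\alpha(N))|\le3$, but deleting points can create many new lengths. V\^aj\^aitu and Zaharescu [11] bounded $|D(A)|$, for $A\subseteq S_\alpha(N)$, by about $(2+2\sqrt2)\sqrt N$. Balog, Granville and Solymosi [2] showed that its maximum lies between $\sqrt{2N}-1$ and $2\sqrt{2N}+1$, which left the constant undetermined. It turns out to be
\[
\gamma:=\tfrac12\sqrt{18+\sqrt2}=2.2030\ldots .
\]

\begin{theorem}
For every irrational $\alpha$ and every $A\subseteq S_\alpha(N)$ we have
\[
|D(A)|\le\gamma\sqrt N+O(N^{1/3}).
\]
For every $N$ there are an irrational $\alpha$ and a set $A\subseteq S_\alpha(N)$ with $|D(A)|\ge\gamma\sqrt N-O(N^{1/4})$. The implied constants are absolute.
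\end{theorem}

The upper bound in [2] is a special case of a result on sumsets [2, Theorem 1]: if $A\subseteq B$ and $|A+B|=K|B|$, then $|D(A)|\le K\sqrt{2|B|}+1$. Related inequalities are due to Solymosi [10], to Ruzsa, Shakan, Solymosi and Szemer\'edi [8], and to Li and Shakan [7]. Theorem 1 cannot be obtained by lowering the constant in that result, as the following exact form of it shows. From now on $A$ and $B$ are finite, $|A|\ge2$ and $B\ne\emptyset$.

\begin{proposition}
If $A,B\subset\R/\Z$ and $|A+B|=K|B|$, then
\[
|D(A)|\le K\Bigl(\sqrt{2|B|+\tfrac14}-\tfrac12\Bigr).
\]
Equality holds for some $A\subseteq B$ whenever $B$ is a subgroup of order $m(m+1)/2$ with $m\ge2$.
\end{proposition}

In higher dimensions nearest neighbours take the place of gaps. Give $(\R/\Z)^d$ its Euclidean distance $\|x-y\|$. For each $a\in A$ fix a point $N_a$ of $A\setminus\{a\}$ that is closest to $a$, and put
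\[
\NN(A)=\{N_a-a:\ a\in A\},\qquad \Delta(A)=\inf_B\frac{|A+B|^2}{|A||B|}.
\]
Theorem 4 of [2] says that, for small $\epsilon>0$, there is a subset $A'$ with $|A'|\ge(1-\epsilon)|A|$ for which
\begin{equation}\label{old}
|\{N_a-a:\ a\in A'\}|\ll(4/3)^d\,\Delta(A)\,\frac1\epsilon\log\frac1\epsilon .
\end{equation}
We know of no later improvement. We shall remove the exceptional set and the logarithm, and find the true dependence on $d$.

Let $\kappa_d$ be the \emph{strict kissing number}, the largest number of unit vectors in $\R^d$ whose mutual distances all exceed $1$. Thus $\kappa_1=2$, $\kappa_2=5$ and $\kappa_3=12$. The classical bounds for spherical codes [4] give $(2/\sqrt3+o(1))^d\le\kappa_d\le(1.321+o(1))^d$.

\begin{theorem}
Let $A,B\subset(\R/\Z)^d$, and let $m_1\ge m_2\ge\cdots$ be the multiplicities of the distinct vectors $N_a-a$, $a\in A$. Then
\[
\sum_j(2j-1)m_j\le2\kappa_d\,\frac{|A+B|^2}{|B|}.
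\]
\end{theorem}

\begin{corollary}
For all $A,B\subset(\R/\Z)^d$ we have
\begin{equation}\label{all}
|\NN(A)|\le\sqrt{2\kappa_d}\,\frac{|A+B|}{\sqrt{|B|}} .
\end{equation}
For every $\epsilon>0$ there is a set $A'\subseteq A$ with $|A'|\ge(1-\epsilon)|A|$ and
\begin{equation}\label{most}
|\{N_a-a:\ a\in A'\}|\le\Bigl\lceil\frac{\kappa_d\,\Delta(A)}{2\epsilon}\Bigr\rceil .
\end{equation}
\end{corollary}

Although the order of growth of $\kappa_d$ is unknown, we can show that both bounds are sharp up to absolute constants.

\begin{theorem}
Let $d\ge1$.

{\rm(i)} The constant $\sqrt{2\kappa_d}$ in \eqref{all} cannot be replaced by anything less than $\frac12\sqrt{2\kappa_d}$. For $d=1$ it cannot be lowered at all.

{\rm(ii)} For $0<\epsilon\le\frac13$ there are arbitrarily large sets $A$ such that every $A'\subseteq A$ with $|A'|\ge(1-\epsilon)|A|$ gives at least $\kappa_d\Delta(A)/(11\epsilon)$ distinct vectors $N_a-a$.

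{\rm(iii)} For every integer $n\ge1$ and every $K\ge5\kappa_d$, the maximum of $|\NN(A)|$ subject to $|B|=n$ and $|A+B|\le Kn$ lies between $\frac1{20}K\min\{n,\sqrt{\kappa_dn}\}$ and $K\min\{n,\sqrt{2\kappa_dn}\}$.
\end{theorem}

We have not closed the factor $2$ in (i) when $d\ge2$.

For an orbit $A=\{\alpha,\dots,N\alpha\}$ one has $|\NN(A)|\ll(4/3)^d$ by [2, Theorem 3], whose proof applies on any flat torus $\R^d/\mathcal L$. Sharp bounds for the number of distances have since been obtained by Haynes and Marklof [5] for $d=2$, and by Shulga [9] for $d=3$. Our last result shows that exponential growth occurs here too.

\begin{theorem}
There is a constant $c>0$ such that, for infinitely many $d$, some flat torus of dimension $d$ contains a set $A=\{\alpha,\dots,N\alpha\}$ for which $\|N_a-a\|$ takes at least $2^{cd}$ values.
\end{theorem}

We do not know whether this holds on the standard torus. Our examples also rely on the convention $N_a\ne a$ of [2]. In [5] and [9] a point may be its own neighbour by way of a lattice vector.

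\section{Bounding the number of gaps}

\subsection*{Rows and steps}
Let $p$ and $q\ge1$ be coprime integers with $\delta:=q\alpha-p>0$, and put
\[
W=N\delta,\qquad\eta=q\delta,\qquad P=q\eta,\qquad\text{so that}\quad WP=N\eta^2 .
\]
Lift $S_\alpha(N)$ to $\R$ and dilate it by $q$. This gives a set of period $q$, whose points are
\[
q(n\alpha+l)=i+n\delta,\qquad\text{where } i=np+lq,\quad 1\le n\le N,\quad l\in\Z .
\]
The points with a given $i$ form \emph{row} $i$. As $i$ determines $n$ modulo $q$, row $i$ is the intersection of $(i,i+W]$ with the coset $i(1+\bar p\delta)+\eta\Z$, where $p\bar p\equiv1\pmod q$.

A step from a point of row $i$ to a larger point of row $i+j$ has \emph{type} $j$. Its length $y$ lies in $j(1+\bar p\delta)+\eta\Z$, so the length determines the type, $\delta$ being irrational. Moreover $(j,y)$ belongs to
\[
\Omega=\{(j,y)\in\Z\times\R:\ y>0,\ |y-j|<W\}.
\]
We give each fibre of $\Omega$ Lebesgue measure, and write $|E|$ for the measure of $E\subseteq\Omega$. The gaps of a set $A\subseteq S_\alpha(N)$ become steps whose lengths add up to $q$ and whose types also add up to $q$.

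The constant $\gamma$ arises from the next inequality. Put $\rho=(10+\sqrt2)/8$, so that $\gamma^2=2(1+\rho)=4.853\ldots$.

\begin{lemma}
If $b>0$, $H\ge b^2$ and $0\le t\le H/b+\sqrt{H-b^2}$, then $(b+t)^2\le\rho\,(b^2+t^2+H)$.
\end{lemma}

\begin{proof}
By scaling we may take $b=1$ and $H=1+h^2$ with $h\ge0$, so that $t\le1+h+h^2$. Put $C=2+h^2$. The function $(1+t)^2/(C+t^2)$ increases up to $t=C$, where it takes its maximum $1+1/C$. If $h\ge1$ this is at most $4/3<\rho$. If $h<1$ then $1+h+h^2<C$, so the function is at most
\[
\frac{(2+h+h^2)^2}{(1+h^2)(3+2h+h^2)}=\frac{2+r+1/r}4,\qquad\text{where } r=\frac{3+2h+h^2}{1+h^2}.
\]
We have $1\le r\le2+\sqrt2$, since $(2+\sqrt2-r)(1+h^2)=(\sqrt2+1)(h-\sqrt2+1)^2$. The value $r=2+\sqrt2$ gives $\rho$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem 1]
By Dirichlet's theorem, and after replacing $\alpha$ by $-\alpha$ if necessary, we may assume that $q\le N^{2/3}$ and $0<\delta\le N^{-2/3}$. Hence $W\le N^{1/3}$.

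Choose one gap of each length. Discard those longer than $N^{1/3}$, of which there are at most $N^{1/3}$. The rest have $O(N^{1/3})$ different types, and we discard the shortest of each type. Call the remaining gaps \emph{marked}. To a marked gap $(j,y)$ attach the interval $\{j\}\times(y-\eta,y]$. These intervals are disjoint. They lie in $\Omega$, because the fibres of $\Omega$ are intervals and there is a shorter gap of the same type. Their union $E$ has measure $\eta\,(|D(A)|-O(N^{1/3}))$, so it suffices to prove that
\begin{equation}\label{goal}
|E|^2\le\gamma^2\,WP .
\end{equation}

We shall use two observations. Let $f\ge0$ be a function on $\Omega$ that is nondecreasing in $y$, and let $E'$ be the union of the intervals attached to a set $G$ of marked gaps. Then
\begin{equation}\label{sum}
\int_{E'}f\le\eta\sum_{(j,y)\in G}f(j,y).
\end{equation}
If also $|E'\cap\{f\le R\}|\le CR$ for all $R\ge0$, then
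\begin{equation}\label{layer}
\int_{E'}f\ge\int_0^{|E'|/C}(|E'|-CR)\,dR=\frac{|E'|^2}{2C}.
\end{equation}

\medskip
\emph{Case 1: $W<1$.} Only types $j\ge0$ occur. Take $f=y-j(1-W)$, whose sum over all gaps is $Wq$. It maps the fibre $j=0$ onto $(0,W)$, and the fibre $j\ge1$ onto $((j-1)W,(j+1)W)$. So we may take $C=2$, and \eqref{sum} and \eqref{layer} give $|E|^2\le4WP$.

\medskip
In the other cases write $W=k+\theta$ with an integer $k\ge1$ and $0<\theta<1$. Call the intervals $[i,i+\theta]$, $i\in\Z$, \emph{zones}. For $z\ge0$ let $M(z)$ be $kz$ plus the measure of the part of $[0,z]$ covered by zones, and define $\mu(z)$ in the same way using $[-z,0]$. Among all intervals of length $z$, the interval $[-z,0]$ meets the zones in the least measure. For almost every $y>0$, the number of $j$ with $(j,y)\in\Omega$ is $2k+1_{\{y\}<\theta}+1_{\{y\}>1-\theta}$. It follows that
\begin{equation}\label{Phi}
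\Phi(z):=|\Omega\cap\{y\le z\}|=M(z)+\mu(z)\le2\mu(z)+\min\{z,\theta\}.
\end{equation}
The least type is $-k$, and its fibre is $(0,\theta)$. A step from row $i$ to row $i-k$ lies inside the zone $[i,i+\theta]$. Let $b$ be the measure of the part of $E$ of type $-k$, so that $b\le\theta$.

\medskip
\emph{Case 2: $k\ge2$.} Take $f=(k+1)y$ on type $-k$, and $f=\mu(y)$ on the other types. The value of $f$ at a gap is at most $k$ times its length plus the measure of its intersection with the zones. So the sum of $f$ over all gaps is at most $Wq$. By \eqref{Phi}, we may take $C=2$ on the types other than $-k$. Therefore
\[
WP\ge\frac{(k+1)b^2}2+\frac{(|E|-b)^2}4 ,
\]
and Cauchy--Schwarz gives $|E|^2\le(4+\frac2{k+1})WP\le\frac{14}3WP$.

\medskip
From now on $k=1$. We take $f=y$, for which $\int_Ey\le P$.

\medskip
\emph{Case 3: $\theta\ge\frac14$.} If $\theta\le\frac12$ then $\Phi(z)\le3z$, and if $\theta>\frac12$ then $\Phi(z)\le(2+W)z$. In either event $\Phi(z)\le\frac{12}5Wz$, so that $|E|^2\le\frac{24}5WP$.

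\medskip
Now suppose that $\theta<\frac14$. Let $s$ and $t$ be the measures of the parts of $E$ of type $0$ and of positive type, so that $|E|=b+s+t$. A point of $\Omega$ with $j>0$ and $y\le\frac34$ has $j=1$. As in \eqref{layer}, the integral of $y$ over the part of positive type is therefore at least $\frac12\min\{t,\frac34\}^2$.

\medskip
\emph{Case 4: $\theta<\frac14$ and $t>\frac34$.} Here $P\ge\frac9{32}$. The function $\Phi(z)-2Wz$ extends to an odd function of period $1$. Its graph over $[0,\frac12]$ is a triangle of height $\theta(1-2\theta)\le\frac18$. Hence for every $z>0$,
\[
z|E|\le\int_Ey+\int_0^z\Phi\le P+Wz^2+\tfrac1{32}.
\]
Taking $z=|E|/(2W)$ gives $|E|^2\le4W(P+\frac1{32})\le\frac{40}9WP$.

\medskip
\emph{Case 5: $\theta<\frac14$ and $t\le\frac34$.} Adding the bounds for the three parts of $E$ gives $b^2+s^2+t^2\le2P$. With $H=2\theta P$, this reads
\begin{equation}\label{budget}
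s^2+b^2+t^2+H\le2WP .
\end{equation}
A gap that is not contained in a zone meets some interval $(i+\theta,i+1)$. Only row $i$ has points in that interval. So if the gap has nonzero type, it is the first or the last gap to meet the interval. There are $q$ such intervals in a period, and hence all but at most $2q$ of the gaps of positive type lie inside zones.

Let $u$ be $\eta$ times the number of marked gaps of positive type inside zones. Then $t\le2P+u$. These gaps all have type $1$, and the gaps of type $-1$ also lie inside zones. The zones in a period have total length $\theta q$, so \eqref{sum} and \eqref{layer} give $b^2+u^2\le H$. If $b>0$ then, since $b\le\theta$,
\[
t\le H/b+\sqrt{H-b^2}.
\]
Thus $(b+t)^2\le\rho(b^2+t^2+H)$ by Lemma 1, and this is trivially true if $b=0$. By Cauchy--Schwarz and \eqref{budget},
\[
|E|^2\le(1+\rho)\Bigl(s^2+\frac{(b+t)^2}\rho\Bigr)\le2(1+\rho)WP=\gamma^2WP .
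\]
This proves \eqref{goal} in all cases.
\end{proof}

\section{Subsets with many gaps}

We now arrange for near equality in Case 5. Chen, Fu, Wang and Zhou [3] proved that $\{1,\dots,n\}$ can be partitioned into sets with prescribed positive integer sums $m_1\ge\dots\ge m_k$, provided that $\sum m_i=\binom{n+1}2$ and $m_{k-1}\ge n$. We need only the following consequence.

\begin{lemma}
For integers $m\ge n\ge1$, the set $\{1,\dots,n\}$ can be split into $\lceil n(n+1)/(2m)\rceil$ parts, each with sum at most $m$.
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem 1]
Put
\[
u_0=\frac1{\sqrt2},\quad b_0=1+u_0,\quad t_0=2+u_0,\quad s_0=\frac{b_0+t_0}\rho,\quad T_0=\frac{b_0^2+s_0^2+t_0^2}2 .
\]
Then $s_0>3$ and $b_0^2+t_0^2+2b_0=8+4\sqrt2=\rho s_0^2$. One checks that
\begin{equation}\label{ids}
b_0^2+u_0^2=2b_0,\qquad T_0=b_0+(u_0+t_0)+\tfrac12s_0^2,\qquad(b_0+s_0+t_0)^2=\gamma^2(T_0+b_0).
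\end{equation}

Let $C$ be a large constant and $q$ a large integer. Put $Z=b_0q+C\sqrt q$, and choose an irrational $T$ within $1$ of $T_0q+2C\sqrt q$. Take $\alpha=1/q+1/(q^2T)$ and any $N\ge q(T+Z)$. In the notation of Section 2 we have $p=1$ and $\eta=1/T$.

Dilate the line by a further factor $T$. The period becomes $qT$, and row $i$ becomes a progression of difference $1$ that runs through all of $(iT,(i+1)T+Z]$. Let $x_i\in(iT,iT+1]$ be its first point. The lengths of type $j$ lie in a coset of $\Z$. For an integer $l\ge1$, let $[j,l]$ denote the step whose length is the member of this coset in $(l-1,l]$. We call $l$ its \emph{label}. Distinct steps $[j,l]$ have distinct lengths. From a point of row $i$, the step $[j,l]$ leads to a point of row $i+j$ whenever it lands in the interval just given for that row.

Let $b,s,u$ be the integer parts of $b_0q,s_0q,u_0q$, and put $t=u+2q$. We share out $b+s+t$ different steps among boxes numbered $0,\dots,q-1$.
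\begin{enumerate}
\item[(a)] The steps $[-1,l]$ with $l\le b$ and $[1,l]$ with $l\le u$ are shared so that their labels add up to at most $b_0q+O(1)$ in each box. To do this, apply Lemma 2 to $n=b$ and to $n=u$, with $m-b$ a large constant. By \eqref{ids} this produces at most $q$ parts in all.
\item[(b)] The steps $[0,l]$ with $l\le s$ are shared so that their labels add up to at most $\frac12s_0^2q+O(1)$ in each box. Lemma 2 applies because $s_0>2$.
\item[(c)] Box $i$ receives $[1,l_i]$ and $[1,l_i']$, where $l_i=u+1+i$ and $l_i'=t-i$.
\end{enumerate}

We now walk from $x_i$ to $x_{i+1}$ using every step in box $i$. The box holds $O(\sqrt q)$ steps from (a), since labels of the same type are distinct and have sum $O(q)$. By adding $O(\sqrt q)$ copies of $[-1,1]$ and $[1,1]$, we can list these steps so that the types alternate, beginning and ending with $-1$. Take them in that order, starting at $x_i$. If $C$ is large enough we stay in $(iT,iT+Z]$, where rows $i$ and $i-1$ are both available. We finish in row $i-1$.

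Next return to row $i$ by the step $[1,l_i]$, and take the steps from (b). By \eqref{ids} our position is now at most
\[
iT+Z+l_i+\tfrac12s_0^2q+O(1)\le(i+1)T-l_i' .
\]
So the point of row $i$ from which $[1,l_i']$ leads to $x_{i+1}$ still lies ahead. Go there by one more step of type $0$, and then take $[1,l_i']$.

Since $x_q=x_0+qT$, these $q$ walks together go once round the circle. The points visited form a set $A\subseteq S_\alpha(N)$ with
\[
|D(A)|\ge b+s+t=\gamma\sqrt{T_0+b_0}\;q-O(1).
\]
Finally $q(T+Z)=(T_0+b_0)q^2+O(q^{3/2})$, so for any large $N$ we may take $q=\sqrt{N/(T_0+b_0)}-O(N^{1/4})$.
\end{proof}

\section{Nearest neighbours and sumsets}

As in [2], [8] and [10], we use the fact that translates of neighbouring points of $A$ are seldom far apart in $A+B$. Instead of dividing the pairs into near and far ones, we add up their ranks. This is simplest on the circle.

\begin{proof}[Proof of Proposition 1]
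Let $S=A+B$, and let $a^+$ be the successor of $a$ in $A$. Let $R(a,b)$ count the points of $S$ in the arc $(a+b,a^++b]$. For each $b$ we have $\sum_aR(a,b)=|S|$.

Choose $A_1\subseteq A$ to contain the initial point of exactly one gap of each length. If $c\in S$ has $n_c$ representations $a+b$ with $a\in A_1$, then the corresponding arcs all start at $c$ and end at different points of $S$. Their values $R(a,b)$ are thus distinct positive integers, and so
\[
\sum_{c\in S}\frac{n_c(n_c+1)}2\le|B||S|.
\]
The mean of $n_c$ is $\ell=|D(A)|/K$. By convexity $\ell(\ell+1)\le2|B|$, which is the stated bound. For equality, let $A\subseteq B$ have gaps $1/|B|,\dots,m/|B|$.
\end{proof}

In $(\R/\Z)^d$ put $r_a=\|N_a-a\|$. Let $\omega(x,r)$ be $1$, $\frac12$ or $0$ according as $x<r$, $x=r$ or $x>r$. The next lemma is a refinement of [2, Corollary 3] that takes care of ties.

\begin{lemma}
For every $z\in(\R/\Z)^d$ we have $\sum_{a\in A}\omega(\|z-a\|,r_a)\le\kappa_d$.
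\end{lemma}

\begin{proof}
Let $U_a$ be the open ball with centre $a$ and radius $r_a$, and let $x_a\in\R^d$ be a shortest lift of $a-z$. If $z\in U_a\cap U_{a'}$ with $a\ne a'$, then
\[
|x_a-x_{a'}|\ge\|a-a'\|\ge\max\{r_a,r_{a'}\}>\max\{|x_a|,|x_{a'}|\}.
\]
So $x_a$ and $x_{a'}$ are nonzero and make an angle greater than $\pi/3$. Hence no point lies in more than $\kappa_d$ of the balls $U_a$.

Now take a very short vector $v$ that is not orthogonal to any nonzero $x_a$. If $\|z-a\|<r_a$ then both points $z\pm v$ lie in $U_a$, and if $\|z-a\|=r_a$ then at least one does. The lemma follows by averaging the bounds at $z+v$ and $z-v$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Partition $A$ into sets $A_1,A_2,\dots$, where $A_i$ contains one point $a$ for each vector $N_a-a$ of multiplicity at least $i$. Then
\[
\sum_i|A_i|^2=\sum_{j,j'}\min\{m_j,m_{j'}\}=\sum_j(2j-1)m_j .
\]
Let $S=A+B$ and $R(a,b)=\sum_{z\in S}\omega(\|z-a-b\|,r_a)$. Lemma 3, applied at the points $z-b$, gives
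\begin{equation}\label{ranks}
\sum_{a\in A}\sum_{b\in B}R(a,b)\le\kappa_d|B||S| .
\end{equation}

Fix $i$ and $c\in S$, and let $c=a_1+b_1=\dots=a_n+b_n$ be the representations of $c$ in $A_i+B$. The points $N_{a_h}+b_h=c+(N_{a_h}-a_h)$ are distinct elements of $S$, at distances $r_{a_h}$ from $c$. Since $\omega(x,r)+\omega(r,x)=1$,
\[
\sum_{g=1}^nR(a_g,b_g)\ge\sum_{g,h=1}^n\omega(r_{a_h},r_{a_g})=\frac{n^2}2 .
\]
As $c$ runs through $S$ the numbers $n$ add up to $|A_i||B|$. By Cauchy--Schwarz, the terms of \eqref{ranks} with $a\in A_i$ therefore contribute at least $|A_i|^2|B|^2/(2|S|)$. Summing over $i$ proves the theorem.
\end{proof}

\begin{proof}[Deduction of Corollary 1]
The bound \eqref{all} holds because $|\NN(A)|=|A_1|$. Let $t$ be the right side of \eqref{most}, and keep the points whose vectors are among the $t$ most frequent. The number of points removed is
\[
\sum_{j>t}m_j=\sum_i\max\{|A_i|-t,0\}\le\sum_i\frac{|A_i|^2}{4t}\le\frac{\kappa_d\Delta(A)|A|}{2t}\le\epsilon|A|.\qedhere
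\]
\end{proof}

\section{Why the kissing number is needed}

Ruzsa, Shakan, Solymosi and Szemer\'edi [8] showed that their bound is sharp by perturbing a progression with the points of a Sidon set. We adapt this by placing a whole kissing configuration at each point of the progression.

Write $\kappa=\kappa_d\ge2$, and let $V$ be a set of $\kappa$ unit vectors at mutual distances greater than $1$. A \emph{star} consists of $\kappa$ \emph{leaves} and one \emph{centre} in $\R^d$, with each leaf strictly closer to the centre than to any other leaf. This property survives dilations and small perturbations. There is a $\xi\in(0,1)$ such that $\lambda V\cup\{w\}$ is a star with centre $w$ whenever $|w|\le\xi\lambda$. Let $e_L=(1/L,0,\dots,0)$, an element of order $L$ in $(\R/\Z)^d$.

\begin{proof}[Proof of Theorem 3]
(i) Let $X=\bigcup_{j=1}^J\xi^jV$. Taking $\xi^jV$ as the leaves, and any point of $\xi^{j'}V$ with $j'>j$ as the centre, we obtain $L=\kappa\binom J2$ stars $X_1,\dots,X_L\subset X$. No pair (leaf, centre) occurs twice. Perturb $X$ slightly so that its nonzero differences are all distinct, and then shrink it into a very small ball about $0$. Put
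\[
A=\bigcup_{i=1}^L(ie_L+X_i),\qquad B=\langle e_L\rangle .
\]
The nearest neighbour of each leaf is its own centre, so the $\kappa L$ leaves give $\kappa L$ distinct vectors. Also $|A+B|\le|X+B|\le\kappa JL$. Hence
\[
\frac{|\NN(A)|^2|B|}{|A+B|^2}\ge\frac L{J^2}=\frac\kappa2\Bigl(1-\frac1J\Bigr),
\]
and we let $J\to\infty$.

For $d=1$, let $B$ be the subgroup of order $m(m+3)$. Let $A\subset B$ have successive gaps $1,3,2,4,\dots,m,m+2$, in units of $1/|B|$. Then $\NN(A)$ contains $\pm j/|B|$ for $1\le j\le m$, and $A+B=B$. Since $2m/\sqrt{m(m+3)}\to2=\sqrt{2\kappa_1}$, the constant is best possible.

(ii) Put $g=\lfloor\kappa/(2\epsilon)\rfloor$, so that $g\ge\kappa+1\ge3$ and $g\ge3\kappa/(8\epsilon)$. To the union of stars in (i) add $g-\kappa-1$ distinct cosets of $B$, other than $B$ itself. If $X$ is small enough, the leaves keep their nearest neighbours. Now $|A|=gL$ and $|A+B|\le(\kappa J+g)L$, so as $J\to\infty$,
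\[
\Delta(A)\le\frac{(\kappa J+g)^2}g\le\Bigl(\frac{16}3+o(1)\Bigr)\epsilon L .
\]
Removing at most $\epsilon|A|\le\kappa L/2$ points leaves at least $\kappa L/2$ vectors. For large $J$ this exceeds $\kappa\Delta(A)/(11\epsilon)$.

(iii) The upper bound follows from \eqref{all} and $|\NN(A)|\le|A+B|$. For the lower bound put
\[
h=\lceil\sqrt{n/\kappa}\,\rceil,\qquad L=\lceil n/h\rceil,\qquad m=\lfloor K/(5\kappa)\rfloor .
\]
Then $n\le Lh\le2n$ and $\frac12\min\{n,\sqrt{\kappa n}\}\le L\le\kappa h$, while $m\kappa\ge K/10$. Choose $c_1,\dots,c_m$ in distinct cosets of $\langle e_L\rangle$. Next choose small distinct $\lambda_1,\dots,\lambda_m>0$, and then a sufficiently short vector $w\ne0$. Let
\[
A=\bigcup_{r=1}^m\bigcup_{i=1}^L\bigl(c_r+ie_L+(\lambda_rV\cup\{iw\})\bigr),
\]
and let $B$ consist of any $n$ of the points $ie_L+jw$ with $1\le i\le L$ and $1\le j\le h$. Counting the translates of the leaves and of the centres separately,
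\[
|A+B|\le mL(\kappa h+L+h)\le2(2\kappa+1)mn\le Kn .
\]
The vectors $iw-\lambda_rv$, with $v\in V$, are distinct elements of $\NN(A)$. There are $m\kappa L\ge\frac1{20}K\min\{n,\sqrt{\kappa n}\}$ of them.
\end{proof}

\section{Orbits with many distances}

We use a fact from OpenAI's disproof of the unit distance conjecture, in the form given in [1, Section 2.1]. There are an odd prime $p$, a power $M=p^k$, and CM fields $F$ of arbitrarily large degree $n$, such that $p$ splits completely in $F$ and
\[
U=\{x\in\mathcal O_F:\ x\bar x=M\}
\]
has at least $2^{n/2}$ elements. Each $x\in U$ has $|\sigma x|^2=M$ for all $n$ complex embeddings $\sigma$. We combine this with the product formula, in the manner of Lenstra's codes [6].

\begin{proof}[Proof of Theorem 4]
If $x\in\Z/M\Z$ has order $p^v$, then the mean of $\|jx/M\|^2$ over $j$ modulo $M$ is $(1-p^{-2v})/12$. Put $\lambda_0=(1-p^{-2})^{-1}$ and $\lambda_i=1$ for $i\ge1$. Then
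\[
\frac{12\log p}M\sum_{i=0}^{k-1}\ \sum_{j\bmod M}\lambda_i\Bigl\|\frac{jp^ix}M\Bigr\|^2=\log p\sum_{i<v}\lambda_i(1-p^{-2(v-i)})=v\log p .
\]
The left side is the squared length of the image of $x$ under a homomorphism to a product of $kM$ circles of suitable sizes. Apply this to each factor of $\mathcal O_F/(M)\cong(\Z/M\Z)^n$. We obtain a homomorphism $\phi$ from $\mathcal O_F$ to a product $Y$ of $nkM$ circles such that, for $x\ne0$,
\[
\|\phi(x)\|^2=\sum_{\mathfrak p\mid p}\max\{k-v_{\mathfrak p}(x),0\}\log p\ge n\log M-\log|\mathrm N x| .
\]
Since $y\ge1+\log y$ for $y>0$, we also have
\[
Q(x):=\frac1{2M}\sum_\sigma|\sigma x|^2\ge\frac n2(1-\log M)+\log|\mathrm Nx| .
\]
Both inequalities are equalities on $U$. So $Q(x)+\|\phi(x)\|^2$ has minimum $r=\frac n2(1+\log M)$ on $\mathcal O_F\setminus\{0\}$, and attains it at every point of $U$.

As $Q$ is constant on $U$, there is a Gaussian random linear form $\ell$ on $F\otimes\R$ with $\ell(x)$ standard normal for each $x\in U$. We can therefore fix $\ell$ so that $U'=\{x\in U:1<\ell(x)<2\}$ has at least $|U|/8$ elements, and so that the values of $\ell$ on a basis of $\mathcal O_F$ are linearly independent over $\mathbb Q$.

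Let $\Sigma$ be the finite set of nonzero $x\in\mathcal O_F$ with $Q(x)\le2r$. Put $Q'=Q-\epsilon\ell^2$ and $G(x)=Q'(x)+\|\phi(x)\|^2$. For small $\epsilon>0$ we have $Q'\ge Q/2$, and for each $x\in U'$,
\begin{equation}\label{record}
G(x)<r,\qquad G(x)<G(x')\quad\text{whenever } x'\in\Sigma\text{ and }|\ell(x')|<\ell(x).
\end{equation}
These are finitely many strict inequalities, and $|\ell(x')|\ne\ell(x)$ unless $x'=\pm x$. By Kronecker's theorem we can preserve them while replacing $\phi(x)$ by $\ell(x)\beta$, for a suitable vector $\beta$ in the universal cover of $Y$. With $\beta$ fixed, we can also preserve them, and the bounds $1<\ell<2$ on $U'$, while perturbing $\ell$ to be rational on $\mathcal O_F$. Write $\ell=\tau/R$, where $R>0$ and $\tau$ maps $\mathcal O_F$ onto $\Z$.

Put $N=\lceil2R\rceil$, take an integer $H>N+\max_\Sigma|\tau|$, and let $\mathcal L=\{x\in\mathcal O_F:H\mid\tau(x)\}$. Our torus is $((F\otimes\R)/\mathcal L)\times Y$, with the form $Q'$ on the first factor. It has dimension $d=n(1+kM)$. Let $\alpha=(x_0,\beta/R)$, where $x_0\in\mathcal O_F$ and $\tau(x_0)=1$. For $1\le m<N$,
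\[
\|m\alpha\|^2=\min_{\tau(x')\equiv m\ (\mathrm{mod}\ H)}Q'(x')+\|m\beta/R\|^2>0 .
\]
If this is at most $r$, then the minimizing $x'$ lies in $\Sigma$, so that $\tau(x')=m$ and $\|m\alpha\|^2=G(x')$. Also $\|\tau(x)\alpha\|^2\le G(x)$. Hence \eqref{record} shows that, for $x\in U'$,
\[
\|\tau(x)\alpha\|<\|m\alpha\|\qquad(1\le m<\tau(x)).
\]
The numbers $\|\tau(x)\alpha\|$, $x\in U'$, are therefore distinct. Since $R<\tau(x)<2R$, the point $(\tau(x)+1)\alpha$ belongs to $A=\{\alpha,\dots,N\alpha\}$, and its nearest neighbour is at distance $\|\tau(x)\alpha\|$. This gives at least $2^{n/2}/8$ distances.
\end{proof}

\end{document}
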